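\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Frame dragging and boomerangs of null and time-like geodesics in Kerr-Newman black hole exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dragging of the orbital nodes of light rays and neutral particles around Kerr-Newman black holes of arbitrary spin and charge, including the extreme ones.
We prove that, of two spherical orbits with the same energy or the same inclination, the smaller one is always dragged further in one revolution.
The twist condition therefore holds on the whole photon shell and on all of its time-like counterparts.
On unstable orbits of given energy and inclination the dragging grows with the charge, and these orbits give the sharp upper bound for all bound and scattering trajectories.
We then consider boomerangs, which return to a static observer with reversed direction.
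They were known on the rotation axis, for finely tuned parameters.
We show that every rotating Kerr-Newman black hole has them once the observer may leave the axis.
The least number of revolutions on a null or unbound spherical orbit is exactly $\lceil\pi/\nu_0\rceil$, where $\nu_0$ is the dragging angle of the polar orbit with the same energy.
The known boomerang curve in the spin-charge plane is thus the boundary of the region where one revolution suffices.
We obtain this curve in closed form and find that it ends at $Q/M\simeq0.2209$, $a/M\simeq0.9753$.
A particle boomerang of one revolution requires an energy of at least $4.48$ times the rest mass.
\end{abstract}

\maketitle

\section{Introduction}

The dragging of inertial frames is among the most characteristic predictions of general relativity for a rotating black hole.
Horizon-scale imaging \cite{EHT} and the observed precession of the M87 jet \cite{Cui} have renewed the interest in its strong-field form.
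A natural measure of the effect is the angle $\nu$ by which the nodes of an inclined orbit advance in one revolution.

The Carter constant \cite{Carter} and the Mino time \cite{Mino} reduce geodesic motion in the Kerr family to quadratures.
Explicit solutions are given in \cite{Gralla} for light in the Kerr exterior and in \cite{Hackmann,WLL} for the Kerr-Newman spacetime.
The dragging of spherical orbits was first computed by Wilkins \cite{Wilkins} and was extended to charged black holes in \cite{JR}.
Its expression by elliptic integrals has since been evaluated for many choices of the parameters \cite{Teo1,Teo2,Kraniotis,Hou,Meng}.
The trends seen in these evaluations have, to our knowledge, not been established in general.
Monotonicity in the radius is discussed in \cite{Okten} for stable equatorial orbits of the Kerr black hole.
For inclined orbits it is the twist condition of Kolmogorov-Arnold-Moser (KAM) theory.
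Xue \cite{Xue} obtained this condition on the Kerr photon shell for an open set of spins, working with the value $a/M=0.8$.

A striking consequence of the dragging is the photon boomerang of Page \cite{Page}.
For $a/M\simeq0.994341$, a photon sent from the axis along a spherical orbit comes back after one revolution with its direction reversed.
(The name is used in \cite{Cramer} for returning rays that need not be reversed.)
Wang, Lee, and Lin \cite{WLL} extended Page's value to a curve $\nu=\pi$ in the $(a,Q)$ plane, which they found numerically and by a series expansion.
They also treated particles by an expansion at large energy.
Extreme black holes were revisited in \cite{Alam}.
In these works the observer is on the axis and the black hole is finely tuned.

In this paper we determine the global behavior of $\nu$ and use it to solve the boomerang problem on spherical orbits.
Let $x$ be the cosine of the inclination and $\gamma$ the energy per unit mass, with $\gamma=\infty$ for light.
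For every $a>0$ and $a^2+Q^2\le M^2$ we prove the following.
\begin{enumerate}
\item[(i)] Among spherical orbits with the same $\gamma$, or with the same $x$, the angle $\nu$ is a strictly decreasing function of the radius. This holds for stable and unstable orbits alike.
\item[(ii)] On unstable spherical orbits, $\nu(\gamma,x,a,Q^2)$ increases strictly with $\gamma$, $x$ and $Q^2$, and also with $a$ if $x\ge0$.
\item[(iii)] If a spherical light orbit of inclination $x$ exists, no bound or scattering orbit of that inclination is dragged further than the innermost spherical orbit with the same $\gamma$ and $x$. For $x\le0$ the sharp bound over all black holes is $\nu\le2K\big((3-2\sqrt2)/4\big)\simeq1.011\pi$.
\item[(iv)] Spherical boomerangs exist for every $1\le\gamma\le\infty$. The least number of revolutions, rounded up, is $\lceil\pi/\nu_0\rceil$, where $\nu_0$ is the value of $\nu$ on the polar orbit of energy $\gamma$.
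\end{enumerate}
Here $K$ is the complete elliptic integral of the first kind, written as a function of its parameter.
The constant in (iii) is the value known for the polar light orbit of the extreme Kerr black hole \cite{Teo1,Page}. What is new is that it is a universal maximum.

In Sec.~II we analyze the angular and radial potentials and parametrize all spherical orbits.
Sec.~III proves (i)--(iii).
Sec.~IV proves (iv) and applies it to light and particle boomerangs.
The results are summarized in Sec.~V, and two calculations are given in the Appendices.

\section{Null and time-like geodesics}

In Boyer-Lindquist coordinates the metric is
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2 ,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$ and
\begin{equation}
\Delta=r^2+a^2-F,\qquad F=2Mr-Q^2 .
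\end{equation}
We also write $u=M/r$.
Outside the horizon $r_+$ we have $0<u<1$, $F>0$ and $0<\Delta\le(r-M)^2$.

A geodesic has mass $m\ge0$, energy $E$, azimuthal angular momentum $L$ and Carter constant $C$.
Its radial potential is $P^2-\Delta[C+(L-aE)^2+m^2r^2]$, where $P=E(r^2+a^2)-aL$ is positive for future-directed motion.
We consider geodesics that move at or beyond a periapsis, meaning a radius $r>r_+$ at which this potential vanishes with nonnegative slope.
Spherical, bound and scattering orbits are all included.
At the periapsis $2rEP\ge(r-M)P^2/\Delta+m^2r\Delta$, so $E>0$.
We can therefore treat light and particles together by defining
\begin{equation}
\lambda=\frac LE,\qquad \eta=\frac{C}{E^2},\qquad \mu=\frac mE=\frac1\gamma,\qquad \beta=1-\mu^2 .
\end{equation}
Light has $\beta=1$, and bound motion has $\beta<0$.
With a dot denoting the derivative in the Mino time, the equations of motion are \cite{Carter,Mino,WLL}
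\begin{equation}\label{eom}
\dot r^2=R(r),\qquad \dot\theta^2=\Theta(\theta),\qquad \dot\phi=ah+\frac{\lambda}{\sin^2\theta},\qquad h\equiv\frac{F-a\lambda}{\Delta},
\end{equation}
with
\begin{align}
\Theta&=\eta+\left(a^2\beta-\frac{\lambda^2}{\sin^2\theta}\right)\cos^2\theta,\\
R&=(r^2+a^2-a\lambda)^2-\Delta\left[\eta+(\lambda-a)^2+\mu^2r^2\right]\label{R1}\\
&=\beta r^4+F\left[\eta+(\lambda-a)^2+\mu^2r^2\right]+(a^2\beta-\lambda^2-\eta)r^2-a^2\eta .\label{R2}
\end{align}

\subsection{Analysis of the angular potential $\Theta(\theta)$}

At the periapsis the square bracket in (\ref{R1}) is positive.
By (\ref{R2}), the conditions $\eta\le0$ and $\lambda^2\le a^2\beta$ cannot then hold together.
The case $\eta<0$, $\lambda^2>a^2\beta$ is also excluded, since it makes $\Theta$ negative everywhere.
Hence $\eta>0$, or else $\eta=0$ and $\lambda^2>a^2\beta$.

Let $x^2$ be the least value of $\sin^2\theta$ on the orbit, and give $x$ the sign of $\lambda$.
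The quadratic $\sin^2\theta\,\Theta$ factorizes as $(\sin^2\theta-x^2)(\ell^2-\beta a^2\sin^2\theta)$, where
\begin{equation}\label{ell}
\lambda=\ell x,\qquad \eta=(1-x^2)(\ell^2-\beta a^2),\qquad \ell\ge0,\qquad \ell^2>\beta a^2 .
\end{equation}
We shall see below that $\ell>0$.
It is convenient to define
\begin{equation}
b=ax,\qquad \zeta=a^2-b^2,\qquad \rho=r^2+\zeta ,
\end{equation}
so that $\Sigma\le\rho$ along the orbit.

We use the standard polar phase $\chi$ \cite{Hughes}, given by $\cos\theta=\sqrt{1-x^2}\cos\chi$, and call an increase of $\chi$ by $2\pi$ one revolution.
Then
\begin{equation}
s^2\equiv\sin^2\theta=\sin^2\chi+x^2\cos^2\chi,\qquad \dot\chi=w\equiv\sqrt{\ell^2-\beta a^2s^2},
\end{equation}
and (\ref{eom}) becomes
\begin{equation}\label{g}
\frac{d\phi}{d\chi}=\frac{ah+x\ell/s^2}{w}=\frac{x}{s^2}+g,\qquad g=\frac aw\left(h+\frac{\beta b}{\ell+w}\right).
\end{equation}
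The term $x/s^2$ describes motion in a fixed plane and contributes $2\pi\,{\rm sign}(x)$ per revolution.
The advance of the nodes is therefore
\begin{equation}\label{nu}
\nu=\oint g\,d\chi ,
\end{equation}
where the integral extends over one revolution.
This expression is analytic through $x=0$, and it also defines $\nu$ in the equatorial limits $x=\pm1$.
For a polar spherical orbit it gives the angle called $\Delta\phi$ in \cite{Page,WLL},
\begin{equation}\label{nu0}
\nu_0=4\epsilon hK(\beta\epsilon^2),\qquad \epsilon=a/\ell .
\end{equation}

\subsection{Analysis of the radial potential $R(r)$}

In terms of $\ell$ and $x$,
\begin{equation}\label{R3}
R=(r^2+a^2-b\ell)^2-\Delta\left[(\ell-b)^2+\mu^2\rho\right].
\end{equation}
At the periapsis we set $p=1+h=(r^2+a^2-b\ell)/\Delta>0$ and $n=(\ell-b)/p$.
These definitions and $R=0$ give
\begin{equation}\label{turn}
p=\frac{\rho}{\Delta+bn},\qquad \ell=b+pn,\qquad \mu^2=\frac{\rho\,(\Delta-n^2)}{(\Delta+bn)^2},
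\end{equation}
and the slope of the potential is
\begin{equation}\label{slope}
R'=2r\Delta\left[2p-(1-u)p^2-\mu^2\right]=\frac{2r\Delta p^2}{\rho}\left[(n+b)^2-y^2\right],\qquad y\equiv\sqrt{F-u\rho}.
\end{equation}
Note that $y^2=Mr-Q^2-u\zeta\le Mr\le u\rho$, so $F\ge2y^2$. Also
\begin{equation}\label{yb}
y^2-b^2=(1-u)(Mr+\zeta)+M^2-a^2-Q^2>0 .
\end{equation}
From (\ref{turn}) we find $\ell\rho/p=(n+b)(r^2+a^2)-bF$.
Since $|n+b|\ge y>|b|$ and $r^2+a^2>F$, the constant $\ell$ is nonzero and has the sign of $n+b$.
Thus every periapsis has $\ell>0$ and $n\ge y-b>0$.

The spherical orbits are those with
\begin{equation}\label{sph}
n=y-b .
\end{equation}
Conversely, let $r>r_+$ and $|x|\le1$ satisfy $(y-b)^2\le\Delta$.
Then $\Delta+bn\ge ny>0$, and (\ref{turn}) gives constants with $\ell>0$ and $R=R'=0$.
They obey $\ell^2>\beta a^2$, since otherwise we would have the excluded case $\eta\le0$, $\lambda^2\le a^2\beta$.
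Equations (\ref{turn}) and (\ref{sph}) therefore parametrize all spherical orbits by $(r,x)$.
Parametrizations by the turning latitude go back to Shakura \cite{Shakura}; see also \cite{KK,YW}.
The form above is useful because the signs needed below become manifest.

On a spherical orbit $h/p=(F-by)/\rho$, and substitution gives
\begin{align}
\beta&=h^2-up^2,\label{beta}\\
D&\equiv(r-M)p-r=r(h-up)=rpyn/\rho>0,\qquad D^2=\beta r^2+\mu^2Mr,\label{D}\\
Y&\equiv\ell+hb=py>0,\label{Y}\\
Z&\equiv h\ell+\beta b=p(hy-upb)=p^2Fn/\rho>0,\label{Z}\\
U&\equiv\ell^2-\beta b^2>0,\qquad Z^2-\beta Y^2=up^2U,\label{U}\\
V&\equiv R''/2=4D^2-up^2\Delta .\label{V}
\end{align}
The orbit is unstable if $V>0$ and stable if $V<0$.
We have $h>up>0$.
The bracket in (\ref{g}) lies between $h$ and $Z/\ell$, so $g>0$.
For $x\le0$ the chain $(r-M)^2\ge\Delta\ge n^2\ge y^2>M(r-M)$ shows that
\begin{equation}\label{2M}
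r>2M\qquad(x\le0).
\end{equation}

We next vary the orbit and the black hole at fixed $M$.
Appendix A shows that
\begin{align}
2Y\,d\ell&=\rho\,d\beta-2Z\,db-p^2(u\,da^2+dQ^2),\label{dl}\\
r\,d\beta&=2D\,dh+up^2dr,\label{dh}\\
V\,dr+\frac{r\rho}{p}\,d\beta&=-2D\,\Omega,\label{master}
\end{align}
where
\begin{equation}\label{Omega}
\Omega=\frac{aU}{Y}\,dx+p\left(1-\frac{b}{2y}\right)dQ^2+\left[bY+\zeta\left(2h-\frac{upb}{y}\right)\right]\frac{da}{a}.
\end{equation}
The coefficients of $dx$ and $dQ^2$ are positive, and so is that of $da$ when $x\ge0$.

The sign of $V$ follows from the usual counting of roots.
Write $R(\xi)=(\xi-r)^2T(\xi)$, where $T(\xi)=\beta\xi^2+2(\beta r+\mu^2M)\xi+{\rm const}$.
Then $V=T(r)$, and $T(r_+)\ge0$ by (\ref{R1}).
If $\beta\ge0$, the function $T$ increases for $\xi>0$ and hence $V>0$.
If $V=0$, then $\beta<0$, $T$ is strictly concave, and $R'''=6T'(r)<0$.
At such a point $\beta$ and $\ell$ are stationary along the family of fixed $x$, by (\ref{master}) and (\ref{dl}), so $dV/dr=R'''/2<0$.
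Each family thus has at most one marginally stable orbit.
By (\ref{master}), $\beta$ decreases with $r$ inside this orbit and increases outside it.

In particular, the condition $\beta\le1$, once satisfied, holds at all larger radii.
The orbits of given $x$ fill a half-line in $r$, and $\beta<0$ at large $r$ by (\ref{beta}).
The half-line starts at a light orbit unless it reaches the horizon.
By (\ref{yb}) and (\ref{2M}), the latter can happen only for an extreme black hole with $x>0$.
Whenever the light orbit exists, every $\beta\in[0,1]$ occurs exactly once in the family.

\section{Dragging of the nodes}

For a spherical orbit we first regard (\ref{nu}) as a function of the independent variables $h,\ell,\beta,a,x$.
From (\ref{g}),
\begin{equation}\label{partials}
\partial_hg=\frac aw,\qquad \partial_\ell g=-\frac{a(h\ell+\beta b)}{w^3},\qquad \partial_\beta g=\frac{a(ha^2s^2+b\ell)}{2w^3},\qquad a\,\partial_ag=-\ell\,\partial_\ell g .
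\end{equation}
For the dependence on $x$ we write $g=ah/w+xq$, with $q=(\ell/w-1)/s^2$ a function of $s^2$.
Using $(1-x^2)\sin^2\chi=s^2-x^2$, one finds
\begin{equation}
\partial_x(xq)+\partial_\chi(q\sin\chi\cos\chi)=2\cos^2\chi\,\frac{d(s^2q)}{ds^2}=\frac{\beta a^2\ell\cos^2\chi}{w^3}.
\end{equation}
The total derivative drops out of (\ref{nu}), and $\partial_x(ah/w)=\beta a^2hb\cos^2\chi/w^3$.
Altogether,
\begin{equation}\label{dnu}
d\nu=a\oint\left[w^2dh+Z\left(\ell\frac{da}{a}-d\ell\right)+\frac{ha^2s^2+b\ell}{2}\,d\beta+\beta aY\cos^2\chi\,dx\right]\frac{d\chi}{w^3}.
\end{equation}
The elliptic integral of the third kind has disappeared, which lets us read off signs from the integrand.

\subsection{Spherical orbits: Dependence on the radius}

Keep $a$ and $Q$ fixed.
At fixed inclination, (\ref{dnu}) reduces to (see Appendix A)
\begin{equation}\label{fixx}
\left(\frac{\partial\nu}{\partial r}\right)_x=-ap^2\oint\left[\frac{2D(F-u\Sigma)}{\rho}+\frac{uZ\Sigma}{2rY}\right]\frac{d\chi}{w^3}<0 ,
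\end{equation}
where we have used $F-u\Sigma\ge y^2>0$.
For small $a$ and $Q=0$ the right side is $-6\pi a\sqrt M r^{-5/2}$, in agreement with the Lense-Thirring angle $4\pi a\sqrt Mr^{-3/2}$.

By (\ref{master}), $\beta$ decreases strictly with $x$ at fixed $r$.
The orbits of one energy therefore lie on a graph $x(r)$.
Along it, (\ref{dl})--(\ref{master}) give
\begin{equation}
dh=-\frac{up^2}{2D}\,dr,\qquad a\,dx=\frac{YV}{up^2U}\,dh,\qquad d\ell=-\frac ZY\,a\,dx .
\end{equation}
Inserting these in (\ref{dnu}) and using (\ref{U}), we obtain
\begin{equation}\label{fixE}
\left(\frac{\partial\nu}{\partial r}\right)_\gamma=-\frac{aup^2}{2D}\oint\left[w^2+V\,\frac{Z^2+\beta Y^2\cos^2\chi}{Z^2-\beta Y^2}\right]\frac{d\chi}{w^3}<0 .
\end{equation}
For $\beta\ge0$ the sign is immediate, because $V>0$ and $Z^2>\beta Y^2$.
For $\beta<0$ the fraction lies in $[-1,1]$ and $w^2\ge U$.
The sign then follows from the inequality
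\begin{equation}\label{UV}
|V|<U\qquad(\beta<0),
\end{equation}
which is proved in Appendix B.

The graph for an energy $\beta_0$ may have gaps.
At a radius between two of its points but missing from it, either $\beta(r,1)>\beta_0$ or $\beta(r,-1)<\beta_0$.
These conditions are open and mutually exclusive, so both ends of a gap have the same value $x=\pm1$.
We bridge the gap along that edge with (\ref{fixx}).
This completes the proof of (i).

The ratio of the azimuthal and polar frequencies is ${\rm sign}(x)+\nu/2\pi$.
Equation (\ref{fixE}) is therefore the twist condition of \cite{Xue}, now for every spin, charge and energy.

A nonequatorial spherical orbit closes in space exactly when $\nu/2\pi$ is rational.
At a given energy, each rational value thus occurs at no more than one radius.
For $\gamma\ge1$ and a nonextreme black hole, the values that occur are precisely those strictly between the two equatorial values
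\begin{equation}
\frac{\nu_\pm}{2\pi}=\left[\frac{ah\pm\ell}{\sqrt{\ell^2-\beta a^2}}\mp1\right]_{x=\pm1}.
\end{equation}

\subsection{Spherical orbits: Dependence on the charge and spin}

Consider unstable orbits, $V>0$.
By (\ref{master}), raising $\beta$ or $x$ reduces the radius, and $\nu$ then increases by (i).
At fixed $\beta$ and $x$ we have
\begin{equation}\label{fixboth}
dr=-\frac{2D\Omega}{V},\qquad dh=\frac{up^2\Omega}{V},\qquad \ell\frac{da}{a}-d\ell=\frac{Y^2+up^2\zeta}{Y}\frac{da}{a}+\frac{p^2}{2Y}\,dQ^2 .
\end{equation}
Raising $Q^2$, or raising $a$ with $x\ge0$, makes both remaining terms in (\ref{dnu}) positive.
This proves (ii).
It also shows that the charge shrinks every unstable orbit of given energy and inclination, the trend observed in the plots of \cite{WLL}.

Spin and charge compete along the extreme family $a^2+Q^2=M^2$.
We now show that the spin wins for polar orbits with $0\le\beta\le1$.
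Set $G=Mr+a^2$.
For $x=0$ on this family,
\begin{equation}
\Delta=(r-M)^2,\quad p=\frac\rho\Delta,\quad h=\frac F\Delta,\quad \ell^2=p^2(1-u)G,\quad V=\frac{4G^2-u\rho^2}{\Delta}.
\end{equation}
With $dQ^2=-da^2$ we have $\Omega=-da^2$, and (\ref{dnu}) and (\ref{fixboth}) give
\begin{equation}
\frac{d\nu_0}{da}=p^2\oint\left[h(1-u)Mr-\frac{2a^2uw^2}{V}\right]\frac{d\chi}{w^3}.
\end{equation}
Since $w\le\ell$, the integrand is positive provided that $FMr(4G^2-u\rho^2)>2a^2Gu\rho^2$.
Now $\beta\ge0$ means $u\rho^2\le F^2$, while $2G-F\ge2a^2$ and $2Mr\ge F$. Hence
\begin{equation}
FMr(4G^2-u\rho^2)\ge FMr(2G-F)(2G+F)>4a^2GFMr\ge2a^2GF^2\ge2a^2Gu\rho^2 .
\end{equation}
So $\nu_0$ increases strictly with $a$ along the extreme family.
Starting from any black hole, we may raise $Q^2$ to its extreme value and then move along this family. This yields
\begin{equation}\label{max}
\nu_0(\gamma,a,Q)\le\nu_0(\gamma,M,0)\qquad(1\le\gamma\le\infty).
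\end{equation}

For light, (\ref{beta}) gives $h=(1+u)/(1-u)$.
On the extreme family the polar light orbit, $y^2=\Delta$, has $a^2=r(r-2M)$ and $\ell=2r$.
In terms of $v=a/r$, Eq.~(\ref{nu0}) becomes
\begin{equation}\label{ext}
\nu_0=\frac{2v(3-v^2)}{1+v^2}\,K\!\left(\frac{v^2}{4}\right),\qquad \frac aM=\frac{2v}{1-v^2}.
\end{equation}
The maximum, at $v=\sqrt2-1$, is $2K\big((3-2\sqrt2)/4\big)$.

\subsection{Bound and unbound orbits}

We now let the radius vary along the orbit.
Take a geodesic with constants $(\beta,x,\ell)$ and periapsis $r_p$, and suppose that the light orbit of inclination $x$ exists.
This is automatic if $x\le0$ or $a^2+Q^2<M^2$.
Let $\beta_s(r)$ denote the value of $\beta$ on the spherical orbit $(r,x)$.

We first compare the constants.
On the interval $y-b\le n\le\sqrt\Delta$, the expression (\ref{turn}) for $\mu^2$ has the derivative $-2\rho\Delta(n+b)/(\Delta+bn)^3$ and falls strictly from $1-\beta_s$ to zero.
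Since the periapsis lies in this interval, the spherical orbit $(r_p,x)$ exists and $\beta_s(r_p)\le\beta$.
The innermost solution $r_*$ of $\beta_s=\beta$ then satisfies $r_*\le r_p$.
By Sec.~II\,B, $\beta_s\le\beta$ on $[r_*,r_p]$.

For each $r$ in $[r_*,r_p]$, Eq.~(\ref{turn}) thus has one solution $n\ge y-b$ with the given $\mu$.
It defines a function $\ell(r)$ for which $R=0$ and $R'\ge0$.
Because $\partial_\ell R=-2\Delta p(n+b)<0$, this function is nondecreasing.
Marking the quantities of the spherical orbit at $r_*$ by a star, we conclude that the geodesic has
\begin{equation}
\ell\ge\ell_*,\qquad r\ge r_* .
\end{equation}

Next we compare $g$ at equal phase $\chi$, writing $h(r,\ell)=(F-b\ell)/\Delta$.
The quadratic $F-b\ell_*-h_*\Delta$ is concave in $r$ and vanishes at $r_*$ with slope $-2D_*$.
Hence $h(r,\ell_*)\le h_*$ for $r\ge r_*$.

If $b\ge0$, it follows that $h(r,\ell)\le h_*$.
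By (\ref{partials}), $g$ increases with $h$, and at $h=h_*$ it decreases with $\ell$ because $h_*\ell+\beta b\ge Z_*>0$.
Therefore $g\le g_*$.

If $b<0$, we use instead $h(r,\ell)=h(r,\ell_*)+|b|(\ell-\ell_*)/\Delta\le h(r_*,\ell)$.
At $r=r_*$,
\begin{equation}
\frac{d}{d\ell}\,g\big(h(r_*,\ell),\ell\big)=-\frac{a}{\Delta w^3}\left[F\ell+\beta b(\Sigma-F)\right],
\end{equation}
and $0<\Sigma-F<\rho$ by (\ref{2M}).
The bracket is clearly positive for $\beta\le0$.
For $\beta>0$, Eq.~(\ref{D}) gives $\beta\le\sqrt\beta\le D/r$ on the starred orbit, and so $\beta\rho\le Yn<\ell_*n$.
Also $n|b|<2y^2\le F$.
Hence $\beta|b|\rho<F\ell$, and again $g\le g_*$.

Integrating over any complete revolution and using (i), we arrive at
\begin{equation}\label{bound}
\nu\le\nu_*(\gamma,x)\le\nu_*(\infty,x).
\end{equation}
For $x\le0$ the right side is at most the polar value, by (ii).
Equations (\ref{max}) and (\ref{ext}) then complete the proof of (iii).

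\section{Boomerangs}

Following Page \cite{Page}, a boomerang is a geodesic segment that leaves a static observer and returns to that observer with the opposite direction, in a frame that does not rotate relative to the distant stars.
We restrict attention to spherical orbits.
We say that a boomerang takes $N$ revolutions if its total phase lies in $(2\pi(N-1),2\pi N]$.

\subsection{Spherical orbits: Light boomerang}

We keep $\beta\in[0,1]$ arbitrary in the derivation, so that it covers unbound particles as well.
An observer on the axis requires $x=0$.
After $N$ revolutions the direction has turned by $N\nu_0$, which must be an odd multiple of $\pi$.
This is the source of the fine tuning in \cite{Page,WLL}.

Off the axis, the measured spatial velocity is a one-to-one linear function of $(\dot r,\dot\theta,\dot\phi)$, so both $\dot\theta$ and $\dot\phi$ must be reversed.
But $\dot\phi$ depends only on $\theta$, and it must therefore vanish at the position $\theta_0$ of the observer:
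\begin{equation}\label{theta0}
\sin^2\theta_0=-\frac{\ell x}{ah}.
\end{equation}
This requires $x<0$.
Light orbits with such azimuthal turning points were described by Teo \cite{Teo1}.
The inequality $Y>0$ gives $-\ell x/(ah)>x^2$.
Hence $\dot\theta\ne0$ at $\theta_0$, and $x=-1$ is excluded.
Static observers exist at this position by (\ref{2M}).

The two ends of the segment have equal $\theta$ and opposite $\dot\theta$, so its midpoint is a polar turning point.
By the equatorial reflection symmetry we can take the segment to be $-\Psi\le\chi\le\Psi$.
It returns to the observer if and only if
\begin{equation}
\Phi(\Psi)\equiv\int_0^\Psi\left(\frac{x}{s^2}+g\right)d\chi\in\pi\mathbb Z .
\end{equation}
Let $\chi_0\in(0,\pi/2]$ be the phase at which (\ref{theta0}) holds, and put $c=-\Phi(\chi_0)$.
For $N$ revolutions, $\Psi$ is either $(N-1)\pi+\chi_0$ or $N\pi-\chi_0$.
The function $\Phi$ is odd and obeys $\Phi(\Psi+\pi)=\Phi(\Psi)-\pi+\nu/2$.
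The two corresponding values of $\Phi+N\pi$ are therefore
\begin{equation}
J_1=\pi-c+\frac{(N-1)\nu}{2},\qquad J_2=c+\frac{N\nu}{2}.
\end{equation}
A boomerang occurs exactly when $J_1$ or $J_2$ is a multiple of $\pi$.

We first derive a necessary condition.
Since $g>0$ and $\int_0^{\pi/2}x\,d\chi/s^2=-\pi/2$, we have $c<\pi/2$ and so $J_1>0$.
Moreover $J_1\le J_2$, because $\dot\phi\ge0$ between the two values of $\Psi$.
A boomerang thus needs $J_2\ge\pi$, which implies
\begin{equation}\label{nec}
N\nu>\pi .
\end{equation}
By (ii), $\nu<\nu_0$ for $x<0$.
Every boomerang, on or off the axis, therefore has $N\nu_0\ge\pi$.

To see that this condition is sufficient, choose $N$ with $(N-1)\nu_0<\pi\le N\nu_0$.
In the case of equality the polar orbit is a boomerang.
Otherwise, follow the orbits of the given energy from $x=0$ toward $x=-1$.
The right side of (\ref{theta0}) starts at zero and ends above one, so it first equals one at some $x_e\in(-1,0)$.
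There $\chi_0=\pi/2$ and $J_1=J_2$.

As $x\to0^-$, the phase $\chi_0$ is of order $\sqrt{|x|}$, and
\begin{equation}
c=\arctan\frac{\tan\chi_0}{|x|}-\int_0^{\chi_0}g\,d\chi\;\longrightarrow\;\frac\pi2 .
\end{equation}
On $[x_e,0)$ the continuous functions $J_1$ and $J_2$ therefore take, between them, every value in the open interval from $\pi/2+(N-1)\nu_0/2$ to $\pi/2+N\nu_0/2$.
This interval contains $\pi$, so an off-axis boomerang exists.
We have proved (iv):
\begin{equation}\label{Nmin}
N_{\min}=\left\lceil\frac{\pi}{\nu_0(\gamma,a,Q)}\right\rceil .
\end{equation}

By (ii), neither spin nor charge can raise $N_{\min}$.
For light around a slowly rotating Kerr black hole, $\nu_0\simeq4\pi a/(\sqrt{27}M)$ and $N_{\min}\simeq1.3M/a$.

The thresholds $N\nu_0=\pi$ can be written in closed form.
For $x=0$ we have $F=h\rho/p$ and $\ell^2=(h+\beta)\rho$, so that $r^2=\kappa\rho$ with $\kappa=1-(h+\beta)\epsilon^2$.
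Together with (\ref{nu0}) and (\ref{beta}), this gives
\begin{equation}\label{curve}
h=\frac{\pi}{4N\epsilon K(\beta\epsilon^2)},\quad \frac Mr=\frac{h^2-\beta}{(1+h)^2},\quad \frac{a^2}{r^2}=\frac{1-\kappa}{\kappa},\quad \frac{Q^2}{r^2}=\frac{2M}{r}-\frac{h}{(1+h)\kappa}.
\end{equation}
Here $\epsilon$ runs over the values that describe a polar orbit outside a black hole with $0\le Q^2\le M^2-a^2$.
Along each threshold $a$ decreases strictly with $Q^2$, by (ii).

For $\beta=N=1$, Eq.~(\ref{curve}) is the exact form of the boomerang curve of \cite{WLL}.
By (\ref{Nmin}), light boomerangs of one revolution exist on this curve and everywhere on its high-spin side, and nowhere else.
The curve starts at Page's point, $Q=0$ and $a/M\simeq0.994341$.
It ends on the extreme family, at the unique root of $\nu_0=\pi$ in (\ref{ext}).
The series $2K(z)/\pi=1+z/4+9z^2/64+25z^3/256+\cdots$ gives $v\simeq0.40691$, and hence
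\begin{equation}
\frac{Q_{\max}}{M}\simeq0.2209,\qquad \frac{a_{\min}}{M}\simeq0.9753 .
\end{equation}
These values replace the estimates $0.224864$ and $0.974390$, obtained in \cite{WLL} from a truncated expansion.
We do not recover the value $Q=0.02528M$ quoted for this point in \cite{Alam}.
For $N=2$ and $Q=0$, the light threshold drops to $a/M\simeq0.604$.

\subsection{Spherical orbits: Particle boomerang}

Equations (\ref{Nmin}) and (\ref{curve}) hold for particles of every energy $\gamma\ge1$.
By (ii), $\nu_0$ increases strictly with $\gamma$ toward its value for light.
The effect of inertia, found in \cite{WLL} at order $\gamma^{-2}$, thus persists at all these energies.

The derivation of (\ref{nec}) applies to bound orbits too.
By (i) and (ii), a bound spherical orbit with $x\le0$ has $\nu<\nu_0(\gamma=1)$.
No particle boomerang therefore takes fewer revolutions than the shortest light boomerang.

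According to (\ref{max}), the most favorable black hole at each $\gamma\ge1$ is the extreme Kerr one.
With $a=M=1$, its polar orbits have $y^2=r-1/r$ and
\begin{equation}
\epsilon h=\frac{2r}{(r^2+1)y},\qquad \beta\epsilon^2=(\epsilon h)^2-\frac{1}{r^2-1},\qquad \gamma^2=\frac{(r-1)^4}{(r^2+1)\left[(r-1)^2-y^2\right]}.
\end{equation}
The equation $\nu_0=\pi$ has a unique root by (i).
The same series for $K$ places it at $r\simeq2.4323$, which corresponds to
\begin{equation}
\gamma_{\min}\simeq4.48 .
\end{equation}
No Kerr-Newman black hole has a spherical boomerang of one revolution below this energy.
A black hole strictly on the high-spin side of the light threshold has a unique finite threshold energy, at least $\gamma_{\min}$.
Particle boomerangs of one revolution exist at and above that energy, and not below it.

\section{Summary and outlook}

We have parametrized the spherical orbits of the Kerr-Newman exterior by radius and inclination, and reduced the variation of the nodal angle to integrals of definite sign.
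The angle decreases with the radius at fixed energy and at fixed inclination.
This gives the twist condition for all parameters and orders the closed spherical orbits by their rotation numbers.
On unstable orbits the angle increases with the energy and the charge, and these orbits bound the dragging of bound and scattering trajectories.

The boomerang turns out to be a feature of every rotating Kerr-Newman black hole.
The fine tuning found earlier comes from placing the observer on the axis.
The polar orbit still controls the phenomenon, since it fixes the least number of revolutions through (\ref{Nmin}).

Several cases remain open.
The count (\ref{Nmin}) concerns spherical orbits with $\gamma\ge1$.
For bound spherical orbits we have only a lower bound on the number of revolutions, and we have not classified boomerangs of varying radius.
It would also be interesting to know whether (\ref{fixx}) and (\ref{fixE}) keep their signs for charged particles or with a cosmological constant.

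\appendix

\section{Variation of the spherical orbits}

At a double root of (\ref{R3}), the partial derivatives with respect to the independent variables $\ell,b,\beta,a^2,Q^2$ are
\begin{equation}
-2\Delta Y,\qquad -2\Delta Z,\qquad \Delta\rho,\qquad -up^2\Delta,\qquad -p^2\Delta ,
\end{equation}
respectively.
Since $R=R'=0$ along the family, (\ref{dl}) follows.
Differentiating (\ref{beta}) gives (\ref{dh}).
Differentiating $p\Delta=r^2+a^2-b\ell$ gives
\begin{equation}
\Delta\,dh+2D\,dr=-h\,da^2-p\,dQ^2-d(b\ell).
\end{equation}
We eliminate $dh$ with (\ref{dh}) and find
\begin{equation}
V\,dr+r\Delta\,d\beta=-2D\left[h\,da^2+p\,dQ^2+\ell\,db+b\,d\ell\right].
\end{equation}
Now insert (\ref{dl}) and $db=a\,dx+b\,da/a$.
The identities
\begin{equation}\label{ids}
\frac{D\rho}{Y}=rn,\qquad \ell Y-bZ=U,\qquad \ell Y+bZ+up^2a^2=Y^2+up^2\zeta
\end{equation}
then yield (\ref{master}) and (\ref{Omega}).
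The last identity also gives (\ref{fixboth}).

To derive (\ref{fixx}), fix $x$, $a$ and $Q$, so that $d\ell=\rho\,d\beta/2Y$.
The bracket in (\ref{dnu}) is then $w^2dh+H\,d\beta/2$, where
\begin{equation}
H=ha^2s^2+b\ell-\frac{Z\rho}{Y}=\frac{pbF}{y}-h\Sigma .
\end{equation}
Here we have used $a^2s^2=\rho+b^2-\Sigma$ and $Z/Y=h-upb/y$.
After inserting (\ref{dh}), the coefficient of $dh$ is
\begin{equation}
w^2+\frac{DH}{r}=p(F-u\Sigma).
\end{equation}
Indeed, both sides are linear in $\Sigma$ with slope $\beta-hD/r=-up$.
At $\Sigma=\rho$ the left side is $U+(h-up)bY-Zn=Y(Y-hy)=py^2$, by (\ref{ids}) and (\ref{Z}).

Finally, $1/p=1-u-yn/\rho$ and $d(y^2)/dr=u\rho/r$ imply
\begin{equation}
\frac{dh}{dr}=-\frac{up^2b}{2ry}-\frac{2pD}{\rho}.
\end{equation}
The bracket in (\ref{dnu}), divided by $dr$, is therefore
\begin{equation}
p(F-u\Sigma)\frac{dh}{dr}+\frac{up^2H}{2r}=-p^2\left[\frac{2D(F-u\Sigma)}{\rho}+\frac{uZ\Sigma}{2rY}\right],
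\end{equation}
which is (\ref{fixx}).

\section{Bound on $R''$ for bound spherical orbits ($\gamma<1$)}

We prove (\ref{UV}).
Differentiating (\ref{R2}) twice, and using $\lambda^2+\eta=\ell^2-\beta\zeta$ and (\ref{D}), gives a second expression for $V$:
\begin{equation}
V=6D^2-X-U,\qquad X\equiv\mu^2Q^2-2\beta\zeta .
\end{equation}
Combining it with (\ref{V}), we have
\begin{equation}\label{pm}
U+V=6D^2-X,\qquad U-V=2up^2\Delta-2D^2-X .
\end{equation}

By (\ref{yb}), $2yn=y^2-b^2+n^2>u(1-u)\rho$.
Equation (\ref{D}) then gives $2D/r>u(1-u)p=u(1+D/r)$, that is, $D>M/(2-u)$.
Consequently
\begin{equation}
\mu^2=\frac{1-D^2/r^2}{1-u}<\frac{4}{(2-u)^2},
\end{equation}
so that $\mu<2$ and $\mu M<2D$.
It follows that $-2\beta=2(\mu^2-1)<3\mu^2/2$, and
\begin{equation}
X\le\tfrac32\mu^2(Q^2+\zeta)\le\tfrac32\mu^2M^2<6D^2 .
\end{equation}
Hence $U+V>0$.

For the other sign, $R=0$ reads $p^2\Delta=p^2n^2+\mu^2\rho$.
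Also $D^2=r^2p^2y^2n^2/\rho^2\le up^2n^2$, because $y^2\le Mr$ and $\rho\ge r^2$.
Equation (\ref{pm}) now gives
\begin{equation}
U-V\ge2u\mu^2\rho-X\ge\mu^2M\left(2r-\tfrac32M\right)>0 ,
\end{equation}
which completes the proof.

\end{document}
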